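\documentclass[11pt]{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[top=2cm, bottom=2.5cm, left=2cm, right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cee}{\mathcal{C}}
\newcommand{\fee}{\mathcal{F}}
\newcommand{\pee}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{On the Approximability of the Edge Clique Partition Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
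\maketitle

\begin{abstract}
An edge clique partition of a graph is a set of cliques such that each edge lies in exactly one of them. By a theorem of Erd\H{o}s, Goodman, and P\'osa (1966), every $n$-vertex graph has such a partition with at most $n^2/4$ cliques. We prove that it is NP-hard to distinguish graphs that can be partitioned into $n^{1+\eps}$ cliques from graphs that require $n^{2-\eps}$ cliques. Thus the clique partition number cannot be approximated within $n^{1-\eps}$ unless $\mathrm{P}=\mathrm{NP}$. The exponent is tight, as we also give an $O(n)$-approximation algorithm. When the objective is the total size of the cliques, we show that the threshold is $\sqrt n$. Under the Exponential Time Hypothesis, both ratios are optimal up to polylogarithmic factors. The reduction does not use the PCP theorem. It encodes $3$-coloring as a matrix factorization, and turns a factorization into a clique partition by means of parabolas over a finite field.
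\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple, and a \emph{clique} is a set of pairwise adjacent vertices. An \emph{edge clique cover} of a graph $G$ is a set of cliques such that each edge lies in at least one of them. If each edge lies in exactly one, and each clique has at least two vertices, the cover is an \emph{edge clique partition}. The \emph{clique partition number} $\pi(G)$ is the least number of cliques in such a partition. Erd\H{o}s, Goodman, and P\'osa~\cite{EGP} proved that $\pi(G)\le n^2/4$ for every graph on $n$ vertices.

It is also common to charge each clique according to its size, and we treat these objectives together.

\begin{definition}
For $0\le\gamma<2$, the \emph{$\gamma$-cost} of an edge clique partition $\cee$ is $\sum_{Q\in\cee}|Q|^\gamma$. We write $\pi_\gamma(G)$ for the least $\gamma$-cost of an edge clique partition of $G$.
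\end{definition}

Thus $\pi_0=\pi$. The bound $\pi_1(G)\le n^2/2$ was conjectured by Katona and Tarj\'an and proved in~\cite{Chung,GK,Kahn}. Erd\H{o}s proposed charging $|Q|-1$ for a clique $Q$, which changes $\pi_1$ by a factor of at most $2$. In another direction, Dau, Milenkovic, and Puleo~\cite{DMP} introduced $K_t$ clique covers, in which all $t$-vertex cliques are to be covered. They conjectured that the Tur\'an graph is extremal and proved this for $t=3$. The extremal problems of Erd\H{o}s and of Dau, Milenkovic, and Puleo have since been solved asymptotically by Balogh, He, Krueger, Nguyen, and Wigal~\cite{BHKNW}, and exactly for large $n$ by Zhang~\cite{Zhang}.

We take up the approximation question with which~\cite{DMP} ends, in the setting of partitions. For edge clique covers, Kou, Stockmeyer, and Wong~\cite{KSW} ruled out ratios below $2$, and Lund and Yannakakis~\cite{LY} ruled out the ratio $n^{\delta}$ for some $\delta>0$, unless $\mathrm{P}=\mathrm{NP}$. Strong hardness is also known for covers and partitions by complete bipartite graphs~\cite{CHHK}. The reduction of~\cite{KSW}, which is extended to $K_t$ clique covers in~\cite{DMP}, covers the same edges many times, so it does not apply to clique partitions. Computing $\pi(G)$ exactly is NP-hard~\cite{Holyer,MWW} and fixed-parameter tractable~\cite{MR,FIR}. However, we know of no earlier result that excludes a constant-factor approximation. Our main result is the following.

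\begin{theorem}\label{thm:gap}
For every fixed $0<\eps<1/2$, it is NP-hard to distinguish $n$-vertex graphs with $\pi(G)\le n^{1+\eps}$ from $n$-vertex graphs with $\pi(G)\ge n^{2-\eps}$.
\end{theorem}

In other words, even when a graph has a partition into nearly linearly many cliques, it is NP-hard to improve on the Erd\H{o}s--Goodman--P\'osa bound by a factor of $n^\eps$. The same reduction, together with a simple algorithm, determines the best approximation exponent for every $\gamma$.

\begin{theorem}\label{thm:ratio}
Fix $0\le\gamma<2$, and consider the problem of finding an edge clique partition of least $\gamma$-cost in an $n$-vertex graph.
\begin{enumerate}
\item[(a)] There is a polynomial-time algorithm with approximation ratio $18\,n^{1-\gamma/2}$.
\item[(b)] Unless $\mathrm{P}=\mathrm{NP}$, there is none with ratio $n^{1-\gamma/2-\eps}$, for any fixed $\eps>0$.
\item[(c)] Unless the Exponential Time Hypothesis fails, there is none that achieves ratio $n^{1-\gamma/2}/(\log_2 n)^{220}$ for all large $n$.
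\end{enumerate}
\end{theorem}

We have not tried to optimize the constants. Table~\ref{table:summary} displays the two classical cases.

\begin{table}[htb]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & Number of cliques ($\gamma=0$) & Total size ($\gamma=1$)\\
\hline
Largest value & $\lfloor n^2/4\rfloor$ \cite{EGP} & $2\lfloor n^2/4\rfloor$ \cite{Chung,GK,Kahn}\\
\hline
Achievable ratio & $O(n)$ & $O(\sqrt n)$\\
\hline
NP-hard ratio & $n^{1-\eps}$ & $n^{1/2-\eps}$\\
\hline
\end{tabular}
\caption{Edge clique partitions of $n$-vertex graphs. The last two rows are proved in this paper.}
\label{table:summary}
\end{table}

In Section~\ref{sec:matrix}, we associate with a graph $H$ an integer matrix $A$, which records the pairwise incidences of a set system whenever $H$ is $3$-colorable. In Section~\ref{sec:lift}, we build a graph $G$ from $A$ alone, and show that this set system yields a partition of $G$ into few cliques. In Section~\ref{sec:lower}, we show that $G$ requires nearly $n^2$ cliques when $H$ is not $3$-colorable. Theorems~\ref{thm:gap} and~\ref{thm:ratio} are deduced in Section~\ref{sec:alg}.

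One motivation given in~\cite{DMP} for studying clique covers is \emph{community detection}. A clique partition describes a network as a union of communities that may share members, with each link explained by exactly one community. Since real data are noisy, one may ask whether the hardness comes only from insisting on an exact description. It does not: our lower bound holds for families of arbitrary vertex sets that may misdescribe up to $n^{2-\eps}$ pairs (Theorem~\ref{thm:reduction}).

\section{A Matrix Version of the $3$-Coloring Problem}\label{sec:matrix}

In this section, we encode $3$-colorability by a symmetric matrix. Its entries will later prescribe the edge densities between the parts of a much larger graph.

\begin{definition}
Let $A$ be a symmetric matrix of nonnegative integers, indexed by a set $I$. A \emph{realization} of $A$ is a list $B_1,\ldots,B_R$ of subsets of $I$ such that, for all $i,j\in I$ (including $i=j$), exactly $A_{ij}$ members of the list contain both $i$ and $j$. It is \emph{tame} if its members of size other than $4$ are pairwise disjoint.
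\end{definition}

Let $H$ be a graph with vertex set $\{1,\ldots,h\}$, where $h\ge8$. For distinct vertices $u,v$, put $\mu_{uv}=1$ if $uv\in E(H)$ and $\mu_{uv}=2$ otherwise. Put $\sigma_v=\sum_{u\ne v}\mu_{uv}$. Let $I=V(H)\times(\Z_3\cup\{*\})$. We define a symmetric matrix $A=A(H)$, indexed by $I$, as follows. For $u\ne v$ and $a,b\in\Z_3$,
\begin{align*}
A_{(u,a),(v,b)}&=\begin{cases}0,&\text{if $uv\in E(H)$ and $a=b$,}\\ 1,&\text{otherwise,}\end{cases}
& A_{(u,a),(v,*)}&=\mu_{uv}, & A_{(u,*),(v,*)}&=3\mu_{uv},\\
A_{(v,a),(v,b)}&=\begin{cases}\sigma_v+1,&\text{if $a=b$,}\\ 0,&\text{otherwise,}\end{cases}
& A_{(v,a),(v,*)}&=\sigma_v, & A_{(v,*),(v,*)}&=3\sigma_v.
\end{align*}
All entries are at most $6h$.

\begin{lemma}\label{lem:realize}
If $H$ is $3$-colorable, then $A(H)$ has a tame realization with at most $3h^2$ members.
\end{lemma}
\begin{proof}
Let $\phi:V(H)\to\Z_3$ be a proper coloring. We start with the three pairwise disjoint sets
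\[ \{(v,\phi(v)+c): v\in V(H)\},\qquad c\in\Z_3. \]
For $u<v$, call $\delta\in\Z_3$ \emph{spare} for $uv$ if $\delta\ne\phi(v)-\phi(u)$ and, in case $uv\in E(H)$, also $\delta\ne0$. As $\phi$ is proper, exactly $\mu_{uv}$ values are spare. For each spare $\delta$ and each $a\in\Z_3$, we add the set
\[ \{(u,a),\ (v,a+\delta),\ (u,*),\ (v,*)\}. \]
The list has at most $3+6\binom h2\le 3h^2$ members.

For $u<v$, the indices $(u,a)$ and $(v,b)$ lie together in exactly one member if $b-a$ is spare or equals $\phi(v)-\phi(u)$, and in no member otherwise. The second case occurs precisely when $uv\in E(H)$ and $a=b$. No member contains both $(v,a)$ and $(v,b)$ with $a\ne b$.

Next, the pair $uv$ contributes $3\mu_{uv}$ sets of size $4$. All of them contain $(u,*)$ and $(v,*)$, and each index $(u,a)$ or $(v,a)$ with $a\in\Z_3$ lies in exactly $\mu_{uv}$ of them. This gives the entries $\mu_{uv}$ and $3\mu_{uv}$. Summing over the pairs that contain $v$ gives the entries $\sigma_v$ and $3\sigma_v$. Finally, $(v,a)$ lies in $\sigma_v$ sets of size $4$ and in one of the first three sets.
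\end{proof}

The matrix also satisfies a linear identity, whether or not $H$ is $3$-colorable. Let $\ba_v\in\mathbb{R}^I$ be the indicator vector of $\{v\}\times\Z_3$, and let $\bz_v$ be obtained from $\ba_v$ by setting the coordinate $(v,*)$ to $-1$.

\begin{lemma}\label{lem:kernel}
For all $u,v\in V(H)$, we have $A\bz_u=A\bz_v$ and $\ba_u^{T}A\bz_v=3$.
\end{lemma}
\begin{proof}
For $w\ne v$ and $a\in\Z_3$, the coordinates $(w,a)$, $(v,a)$, $(w,*)$, and $(v,*)$ of $A\bz_v$ are
\[ (\mu_{wv}+1)-\mu_{wv},\qquad (\sigma_v+1)-\sigma_v,\qquad 3\mu_{wv}-3\mu_{wv},\qquad 3\sigma_v-3\sigma_v, \]
respectively. Hence $A\bz_v$ is the indicator vector of $V(H)\times\Z_3$ for every $v$.
\end{proof}

\section{A Large-Block Version of a Construction of Wilson}\label{sec:lift}

In this section, we turn a matrix $A$ into a simple graph, in such a way that every tame realization of $A$ gives a clique partition. A realization covers the pair $ij$ exactly $A_{ij}$ times, whereas a partition must cover each edge once. Wilson~\cite{Wilson} removed such multiplicities from block designs by replacing each point with a vector space, and using the values of a linear functional to separate the blocks through a pair. We follow this idea. In Wilson's construction, a new block has at most one vertex in each vector space, and the spaces are exponentially large. We need a graph of polynomial size, and cliques with nearly $\sqrt n$ vertices in each part that they meet. We obtain these from parabolas.

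Let $A$ be a symmetric matrix of nonnegative integers indexed by $I=\{0,\ldots,N-1\}$. Let $d\ge1$ be an integer, and let $p$ be a prime larger than $4N^3$ and larger than every entry of $A$. Consider the fields
\[ \F_p\ \subset\ \E=\F_{p^{10}}\ \subseteq\ \K=\F_q,\qquad q=p^{10d}. \]
Fix a surjective $\E$-linear map $L:\K\to\E$, a surjective $\F_p$-linear map $\ell:\E\to\F_p$, and an element $\xi\in\E$ of degree $10$ over $\F_p$. For $i\in I$, put
\[ s_i=i+2Ni^2,\qquad \alpha_i=\xi+s_i\in\E. \]
The integer $s_i+s_j$ is less than $p$. Since $i+j<2N$, it determines both $i+j$ and $i^2+j^2$, and hence the unordered pair $\{i,j\}$. Throughout this section, a \emph{pair} of indices is unordered and may have $i=j$. The $\alpha_i$ are therefore distinct. Also $\alpha_i+\alpha_j\ne0$ for all $i,j$, because $2\xi\notin\F_p$.

\begin{definition}
For $i\in I$, let $V_i=\{(x,y)\in\K^2: L(x)=\alpha_i\}$. If $P=(x,y)\in V_i$ and $P'=(x',y')\in V_j$ with $x\ne x'$, their \emph{label} is
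\[ \lab(P,P')=\ell\left(\frac{1}{\alpha_i+\alpha_j}\,L\!\left(\frac{y-y'}{x-x'}\right)\right)\in\F_p. \]
The graph $G(A,d)$ has vertex set $\bigcup_{i\in I}V_i$. The points $P\in V_i$ and $P'\in V_j$ are adjacent if and only if $x\ne x'$ and $\lab(P,P')\in\{0,1,\ldots,A_{ij}-1\}$.
\end{definition}

The parts $V_i$ are disjoint and have common size $M=q^2/p^{10}$. If $A_{ij}=0$, there are no edges between $V_i$ and $V_j$.

\begin{observation}\label{obs:count}
The number of ordered pairs of adjacent vertices in $V_i\times V_j$ is exactly $A_{ij}M^2/p$ if $i\ne j$, and at most $A_{ii}M^2/p$ if $i=j$.
\end{observation}
\begin{proof}
Fix $P=(x,y)\in V_i$. There are $M/q$ elements $x'$ with $L(x')=\alpha_j$, and one of them equals $x$ precisely when $i=j$. For $x'\ne x$, the slope $(y-y')/(x-x')$ runs through $\K$ as $y'$ does. The label is a surjective $\F_p$-linear function of the slope, so it takes each value $q/p$ times.
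\end{proof}

For $\tau\in\E$, define a set of polynomials by
\[ \pee_\tau=\{\kappa X^2+aX+b\ :\ \kappa\in\E,\ a,b\in\K,\ \ell(\kappa)=0,\ L(a)=\tau\}. \]
It has $p^9\cdot(q/p^{10})\cdot q=q^2/p$ members. We say that $f$ \emph{passes through} $(x,y)$ if $f(x)=y$.

\begin{lemma}\label{lem:parabola}
Let $P=(x,y)\in V_i$ and $P'=(x',y')\in V_j$ with $x\ne x'$. If
\[ \lab(P,P')=\ell\left(\frac{\tau}{\alpha_i+\alpha_j}\right), \]
then exactly one member of $\pee_\tau$ passes through both points. Otherwise, none does.
\end{lemma}
\begin{proof}
Let $m=(y-y')/(x-x')$. For each $\kappa\in\E$, exactly one polynomial $\kappa X^2+aX+b$ with $a,b\in\K$ passes through $P$ and $P'$, and it has $a=m-\kappa(x+x')$. As $L$ is $\E$-linear,
\[ L(a)=L(m)-\kappa(\alpha_i+\alpha_j). \]
Thus $L(a)=\tau$ holds for exactly one $\kappa\in\E$, namely $\kappa=(L(m)-\tau)/(\alpha_i+\alpha_j)$. For this value,
\[ \ell(\kappa)=\lab(P,P')-\ell\left(\frac{\tau}{\alpha_i+\alpha_j}\right), \]
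and the polynomial belongs to $\pee_\tau$ if and only if this is zero.
\end{proof}

So $\pee_\tau$ selects one label for each pair of indices. For $\tau=0$, all the selected labels are $0$. The next lemma says that on any four indices they can be chosen freely.

\begin{lemma}\label{lem:free}
Let $B\subseteq I$ with $|B|=4$, and let a value $c_{ij}\in\F_p$ be given for each of the ten pairs of indices in $B$. Then some $\tau\in\E$ satisfies $\ell(\tau/(\alpha_i+\alpha_j))=c_{ij}$ for all ten pairs.
\end{lemma}
\begin{proof}
The ten elements $1/(\alpha_i+\alpha_j)$ have the form $\beta_k=1/(2\xi+r_k)$, with distinct $r_1,\ldots,r_{10}\in\F_p$. We claim that they form a basis of $\E$ over $\F_p$. Suppose that $\sum_k g_k\beta_k=0$ with $g_k\in\F_p$. Then the polynomial
\[ \sum_k g_k\prod_{k'\ne k}(X+r_{k'})\in\F_p[X] \]
has degree at most $9$ and vanishes at $2\xi$, which has degree $10$ over $\F_p$. It is therefore the zero polynomial, and evaluating it at $-r_k$ gives $g_k=0$. This proves the claim.

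Now consider the $\F_p$-linear map $\tau\mapsto(\ell(\tau\beta_k))_{k}$ from $\E$ to $\F_p^{10}$. If $\tau$ lies in its kernel, then $\ell$ vanishes on $\tau\E$, so $\tau=0$. Hence the map is a bijection.
\end{proof}

\begin{lemma}\label{lem:lift}
If $A$ has a tame realization with $R$ members, then $G(A,d)$ has an edge clique partition into at most $Rq^2/p$ cliques, each with at most $NM/q$ vertices.
\end{lemma}
\begin{proof}
Let $B_1,\ldots,B_R$ be the realization. For each pair of indices $i,j$, number the $A_{ij}$ members that contain both by $0,1,\ldots,A_{ij}-1$. At most one of these members has size other than $4$, and if there is one, we give it the number $0$. Write $c^r_{ij}$ for the number given to $B_r$.

For each $r$, there is $\tau_r\in\E$ such that
\[ \ell\left(\frac{\tau_r}{\alpha_i+\alpha_j}\right)=c^r_{ij}\qquad\text{for all } i,j\in B_r. \]
Indeed, we use Lemma~\ref{lem:free} if $|B_r|=4$, and take $\tau_r=0$ otherwise. For $f\in\pee_{\tau_r}$, let $Q_{r,f}$ be the set of points of $\bigcup_{i\in B_r}V_i$ through which $f$ passes. These points have distinct first coordinates, so $|Q_{r,f}|\le NM/q$.

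By Lemma~\ref{lem:parabola}, two points of $Q_{r,f}$ lying in $V_i$ and $V_j$ have label $c^r_{ij}$, so they are adjacent. Thus $Q_{r,f}$ is a clique. Conversely, consider an edge $PP'$ with $P\in V_i$ and $P'\in V_j$. Exactly one $r$ satisfies $i,j\in B_r$ and $c^r_{ij}=\lab(P,P')$. By Lemma~\ref{lem:parabola} again, the edge lies in $Q_{r,f}$ for this $r$ and exactly one $f$, and it lies in no clique with a different $r$. Discarding any sets with fewer than two vertices leaves the required partition.
\end{proof}

\section{A Lower Bound on $\pi(G)$}\label{sec:lower}

In this section, we show that $G(A(H),d)$ needs many cliques when $H$ is not $3$-colorable. The proof uses only the edge counts in Observation~\ref{obs:count}, and it applies to approximate partitions as well.

\begin{definition}
Let $\fee$ be a finite multiset of subsets of $V(G)$, not necessarily cliques. For distinct vertices $P,P'$, let $\nu(P,P')$ be the number of members of $\fee$ containing both. The \emph{error} of $\fee$ is
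\[ \err(\fee)=\sum_{PP'\in E(G)}|\nu(P,P')-1|+\sum_{PP'\notin E(G)}\nu(P,P'), \]
where both sums are over unordered pairs of distinct vertices.
\end{definition}

An edge clique partition has error $0$.

\begin{lemma}\label{lem:sound}
Suppose that $H$ is not $3$-colorable. Let $G=G(A(H),d)$, let $n=|V(G)|$, and put $\eta=1/(512h^5p^2)$. Then every finite multiset $\fee$ of subsets of $V(G)$ satisfies $|\fee|+\err(\fee)\ge \eta^2n^2/16$.
\end{lemma}
\begin{proof}
Deleting members with fewer than two vertices does not change the error, so assume that there are none. Put
\[ e=\err(\fee),\qquad W=\sum_{S\in\fee}|S|,\qquad \lambda=\frac{M^2}{p}=\frac{n^2}{16h^2p}. \]
As $\lambda/2\ge\eta n^2$, we may assume that $e\le\lambda/2$. Then
\begin{equation}\label{eq:squares}
\sum_{S\in\fee}|S|^2\le2\sum_{S\in\fee}|S|(|S|-1)\le 4\bigl(|E(G)|+e\bigr)\le4n^2.
\end{equation}

For $S\in\fee$, let $\bx_S=(|S\cap V_i|)_{i\in I}$, and let $\Gamma=\sum_{S\in\fee}\bx_S\bx_S^{T}$. The entry $\Gamma_{ij}$ is the sum of $\nu(P,P')$ over the ordered pairs of distinct vertices in $V_i\times V_j$, plus $\sum_S|S\cap V_i|$ if $i=j$. By Observation~\ref{obs:count}, we can therefore write
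\begin{equation}\label{eq:gram}
\Gamma=\lambda A+\Delta+D,
\end{equation}
where $\sum_{i,j}|\Delta_{ij}|\le2e$, and $D$ is a diagonal matrix with $D_{ii}\le\sum_S|S\cap V_i|$.

For $v\in V(H)$, put $X_v(S)=\ba_v^{T}\bx_S$ and $Z_v(S)=\bz_v^{T}\bx_S$. Note that $0\le X_v(S)\le|S|$ and $Z_v(S)\le X_v(S)$. Also put
\[ \Phi(S)=\sum_{v\in V(H)}\bigl(Z_1(S)-Z_v(S)\bigr)^2,\qquad m(S)=\min_{v\in V(H)}X_v(S). \]
We prove three estimates.

First, $\ba_2$ and $\bz_1$ have disjoint supports, so $\ba_2^{T}D\bz_1=0$. Their entries lie in $\{0,\pm1\}$. Hence \eqref{eq:gram} and Lemma~\ref{lem:kernel} give
\begin{equation}\label{eq:one}
\sum_{S\in\fee}X_2(S)Z_1(S)=\ba_2^{T}\Gamma\bz_1\ge3\lambda-2e\ge2\lambda.
\end{equation}

Second, $\bz_1-\bz_v$ has entries in $\{0,\pm1\}$, and it lies in the kernel of $A$ by Lemma~\ref{lem:kernel}. Hence
\begin{equation}\label{eq:two}
\sum_{S\in\fee}\Phi(S)=\sum_{v\in V(H)}(\bz_1-\bz_v)^{T}\Gamma(\bz_1-\bz_v)\le h(W+2e).
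\end{equation}

Third, fix $S\in\fee$. For each $v$, choose $c_v\in\Z_3$ with $|S\cap V_{(v,c_v)}|\ge X_v(S)/3\ge m(S)/3$. Since $H$ is not $3$-colorable, some edge $uv$ of $H$ has $c_u=c_v$. Then $G$ has no edges between $V_{(u,c_u)}$ and $V_{(v,c_v)}$, so $S$ contains at least $m(S)^2/9$ nonadjacent pairs. Summing over $S$ gives
\begin{equation}\label{eq:three}
\sum_{S\in\fee}m(S)^2\le9e.
\end{equation}

We now combine these estimates. If $v$ attains the minimum in the definition of $m(S)$, then $Z_v(S)\le m(S)$, and so $Z_1(S)\le\sqrt{\Phi(S)}+m(S)$. By \eqref{eq:one}, the Cauchy--Schwarz inequality, and \eqref{eq:squares},
\[ 2\lambda\le\sum_{S\in\fee}|S|\left(\sqrt{\Phi(S)}+m(S)\right)\le 2n\left(\sum_{S\in\fee}\bigl(2\Phi(S)+2m(S)^2\bigr)\right)^{1/2}. \]
By \eqref{eq:two} and \eqref{eq:three}, the last sum is at most $2h(W+2e)+18e\le2h(W+5e)$. It follows that
\[ W+5e\ge\frac{\lambda^2}{2hn^2}=\eta n^2. \]
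Finally, the Cauchy--Schwarz inequality and \eqref{eq:squares} give $W\le2n\sqrt{|\fee|}$. So either $e\ge\eta n^2/10$ or $|\fee|\ge\eta^2n^2/16$, and both alternatives imply the lemma.
\end{proof}

\begin{theorem}\label{thm:reduction}
Given a graph $H$ on $h\ge8$ vertices and an integer $d\ge1$, one can construct a graph $G$ on $n$ vertices, where $h^d\le n\le h^{120d}$, deterministically and in time polynomial in $n$, such that the following hold.
\begin{enumerate}
\item[(i)] If $H$ is $3$-colorable, then $G$ has an edge clique partition into at most $h^{55}n$ cliques, each with at most $\sqrt n$ vertices.
\item[(ii)] If $H$ is not $3$-colorable, then $|\fee|+\err(\fee)\ge n^2/h^{55}$ for every finite multiset $\fee$ of subsets of $V(G)$. In particular, $\pi(G)\ge n^2/h^{55}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N=4h$. By Bertrand's postulate, there is a prime $p$ with $4N^3<p\le8N^3\le h^6$. It exceeds every entry of $A(H)$. Let $G=G(A(H),d)$. Then $n=NM=4hq^2/p^{10}$, so $q\le n\le q^2$, which gives the stated bounds on $n$. The prime and the fields can be found by exhaustive search in time polynomial in $q$, and $L$ and $\ell$ can be taken to be coordinate maps. Thus $G$ can be constructed in time polynomial in $n$.

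If $H$ is $3$-colorable, Lemmas~\ref{lem:realize} and~\ref{lem:lift} give a partition into at most
\[ 3h^2\cdot\frac{q^2}{p}=\frac34\,hp^9n\le h^{55}n \]
cliques, each with at most $n/q\le\sqrt n$ vertices. Otherwise, Lemma~\ref{lem:sound} applies. Here $\eta\ge h^{-20}$, so $\eta^2/16\ge h^{-55}$.
\end{proof}

Theorem~\ref{thm:reduction} is related to several known results on matrices. Deciding whether a matrix has a realization is the intersection pattern problem, which Chv\'atal~\cite{Chvatal} proved to be NP-complete. A variant with unspecified diagonal is the basis of the algorithm of Feldmann, Issac, and Rai~\cite{FIR} for $\pi(G)$. The use of a Gram matrix such as $\Gamma$ to bound a number of blocks goes back to Bose's proof~\cite{Bose} of Fisher's inequality.

Hardness of realizability would not be enough here, because the vectors $\bx_S$ need not be multiples of $0$--$1$ vectors. The relevant notion is \emph{complete positivity}: a matrix is completely positive if it is a sum of matrices $\bx\bx^T$ with $\bx\ge0$. Dickinson and Gijben~\cite{DG} proved that testing this property is NP-hard. Our reduction needs instances that either have a tame realization or are far from completely positive, and $A(H)$ provides them. In Lemma~\ref{lem:realize}, we take all three shifts of the coloring so that the matrix does not reveal it. This is similar to the permutation of colors in the zero-knowledge proof of Goldreich, Micali, and Wigderson~\cite{GMW}.

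\begin{remark}
The proof of Lemma~\ref{lem:sound} is unchanged if the members of $\fee$ carry nonnegative weights and all counts and sums over $\fee$ are weighted. Hence Theorem~\ref{thm:gap} also holds for the fractional clique partition number studied in~\cite{BHKNW}.
\end{remark}

\section{Algorithmic Considerations}\label{sec:alg}

This section has two parts. In the first, we choose the parameter $d$ in Theorem~\ref{thm:reduction} to obtain the hardness results. In the second, we give an algorithm that matches them.

\subsection{Hardness of Approximation}

We use the following facts. The $3$-coloring problem is NP-complete~\cite{GJS}. Under the Exponential Time Hypothesis, it cannot be solved on $h$-vertex graphs in time $2^{o(h)}$~\cite{IPZ}. By adding isolated vertices, we may assume that $h$ exceeds any given constant.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Apply Theorem~\ref{thm:reduction} with $d=\lceil55/\eps\rceil$. As $d$ is constant, the construction takes time polynomial in $h$, and $h^{55}\le n^{55/d}\le n^\eps$. Thus $\pi(G)\le n^{1+\eps}$ if $H$ is $3$-colorable, and $\pi(G)\ge n^{2-\eps}$ otherwise.
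\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}(b) and (c)]
Let $G$ be given by Theorem~\ref{thm:reduction}. Suppose that an algorithm achieves on $G$ a ratio smaller than $n^{1-\gamma/2}/h^{110}$. If $H$ is $3$-colorable, then $\pi_\gamma(G)\le h^{55}n^{1+\gamma/2}$. The partition returned then has $\gamma$-cost less than $n^2/h^{55}$, so it has fewer than $n^2/h^{55}$ cliques. If $H$ is not $3$-colorable, no such partition exists. Counting the cliques in the output therefore decides whether $H$ is $3$-colorable.

For (b), take a constant $d>110/\eps$. Then $n^\eps>h^{110}$, and the procedure runs in time polynomial in $h$.

For (c), take $d=\lceil\sqrt h\,\rceil$. Then $\log_2n\ge d\log_2h>\sqrt h$, so $(\log_2n)^{220}>h^{110}$. The procedure runs in time $n^{O(1)}=2^{O(\sqrt h\log h)}=2^{o(h)}$.
\end{proof}

\subsection{A Matching Approximation Algorithm}

A \emph{clustering} of $G$ is a partition of its vertex set into cliques. It \emph{cuts} an edge if the two ends lie in different parts. Let $\cd(G)$ be the least number of edges cut by a clustering. Computing $\cd(G)$ is known as the cluster deletion problem. Charikar, Guruswami, and Wirth~\cite{CGW} gave a constant-factor approximation for it, and we use the following improvement.

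\begin{theorem}[Veldt--Gleich--Wirth~\cite{VGW}]\label{thm:cluster}
There is a polynomial-time algorithm that finds a clustering of a given graph $G$ cutting at most $2\cd(G)$ edges.
\end{theorem}

A clustering is useful here because the cliques of a partition that are much larger than $\sqrt n$ must be almost disjoint.

\begin{lemma}\label{lem:cluster}
For every $n$-vertex graph $G$ and every $0\le\gamma<2$, we have $\cd(G)\le2n^{1-\gamma/2}\pi_\gamma(G)$.
\end{lemma}
\begin{proof}
Let $\cee$ be an edge clique partition of least $\gamma$-cost. Let $Q_1,\ldots,Q_r$ be its members with more than $2\sqrt n$ vertices, in nonincreasing order of size. Put $Q'_j=Q_j\setminus(Q_1\cup\cdots\cup Q_{j-1})$. Two members of $\cee$ share at most one vertex, so $|Q_j\setminus Q'_j|\le j-1$.

If $j\le\min\{r,\lceil\sqrt n\,\rceil\}$, then $j-1<\sqrt n<|Q_j|/2$, and so
\[ n\ge\sum_{i=1}^j|Q'_i|\ge j|Q_j|-\binom j2>\frac34\,j|Q_j|. \]
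For $j=\lceil\sqrt n\,\rceil$, this would give $n>3n/2$. Hence $r<\lceil\sqrt n\,\rceil$, and $j|Q_j|\le2n$ for all $j\le r$.

Consider the clustering formed by $Q'_1,\ldots,Q'_r$ and singletons. The number of edges of $Q_j$ that it cuts is at most
\[ (j-1)|Q_j|\le2n\le2n^{1-\gamma/2}|Q_j|^\gamma. \]
Any other $Q\in\cee$ has at most $|Q|^2/2\le\frac12(2\sqrt n)^{2-\gamma}|Q|^\gamma\le2n^{1-\gamma/2}|Q|^\gamma$ edges. Summing over $\cee$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}(a)]
Find a clustering by Theorem~\ref{thm:cluster}, and let $\mathcal{D}$ be the set of its parts with at least two vertices. Return $\mathcal{D}$ together with one $2$-clique for each cut edge. This is an edge clique partition. By Lemma~\ref{lem:cluster}, the $2$-cliques added for cut edges have total $\gamma$-cost at most $2^\gamma\cdot2\cd(G)\le16n^{1-\gamma/2}\pi_\gamma(G)$. It remains to bound the $\gamma$-cost of $\mathcal{D}$ by $2n^{1-\gamma/2}\pi_\gamma(G)$. Let $\cee$ be a partition of least $\gamma$-cost.

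\textbf{Case 1:} $\gamma\le1$. The members of $\mathcal{D}$ are disjoint, and each of their vertices lies in a member of $\cee$. Hence
\[ \sum_{C\in\mathcal{D}}|C|^\gamma\le\sum_{C\in\mathcal{D}}|C|\le\sum_{Q\in\cee}|Q|\le n^{1-\gamma}\pi_\gamma(G). \]

\textbf{Case 2:} $\gamma>1$. For $C\in\mathcal{D}$, every edge of $C$ lies in a member of $\cee$, so
\[ |C|^2\le2|C|(|C|-1)\le2\sum_{Q\in\cee}|Q\cap C|^2\le2|C|^{2-\gamma}\sum_{Q\in\cee}|Q\cap C|^\gamma. \]
Divide by $|C|^{2-\gamma}$ and sum over $C$. Since $\sum_{C\in\mathcal{D}}|Q\cap C|^\gamma\le|Q|^\gamma$, we obtain $\sum_{C\in\mathcal{D}}|C|^\gamma\le2\pi_\gamma(G)$.

The required bound holds in both cases.
\end{proof}

Our results concern partitions of edges only. For $t\ge3$, one can ask for a smallest $K_t$ clique cover in which each $t$-clique is covered exactly once. Our construction does not settle the approximability of that problem, because $G(A,d)$ can contain triangles that lie on none of the chosen parabolas. We leave it open.

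\end{document}
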